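\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oracle}{Oracle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SSSQP}{\texttt{SS-SQP}}
\newcommand{\RSSQP}{\texttt{RS-SQP}}

\title{A Reversible Step-Search SQP Method with Unconditional\\
High Probability Complexity Bounds for\\
Equality Constrained Stochastic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

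\begin{document}
\maketitle

\begin{abstract}
A step-search sequential quadratic programming method is proposed for problems
with exact nonlinear equality constraints and an objective that is accessed
through probabilistic oracles. The known complexity bound for step search in
this setting is conditional on the merit parameter staying away from zero. We
show that the existing method can fail without this condition, and that the new
method does not need it. Function estimates need only have error at most
$\epsilon_f$ with probability above $1/2$, and gradient estimates need only be
accurate, up to a bias $\epsilon_g$, with positive probability. All other
estimates may be arbitrary. With probability at least $1-e^{-t/150}$, three
quarters of the first $t$ iterates are
$O(t^{-1/2}+\epsilon_g+\sqrt{\epsilon_f})$-stationary. If gradient estimates
are accurate with probability above $1/2$, a second method removes the term
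$\sqrt{\epsilon_f}$. Matching lower bounds determine, for all reliabilities of
the two oracles, the order of the best accuracy that can be guaranteed for a
returned point independently of the dimension.
\end{abstract}

\section{Introduction}

We study sequential quadratic programming (SQP) methods for the problem
\begin{equation}\label{eq:prob}
  \min_{x\in\R^n}\ f(x)\quad\text{s.t.}\quad c(x)=0,
\end{equation}
with smooth $f:\R^n\to\R$ and $c:\R^n\to\R^m$. The constraints and their
Jacobian can be evaluated exactly. Values and gradients of $f$ come from
probabilistic oracles, whose answers may be biased and are sometimes
arbitrarily wrong.

Berahas, Xie and Zhou \cite{BXZ} extended the step-search method of Jin,
Scheinberg and Xie \cite{JSX} to \eqref{eq:prob}. Their algorithm, \SSSQP,
uses the merit function $\tau f+\|c\|_1$. Their main result
\cite[Theorem~3.20]{BXZ} says that it reaches an $\eps$-stationary iterate in
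$O(\eps^{-2})$ iterations, with an exponentially decaying tail, for every
$\eps$ above a multiple of $\epsilon_g+\sqrt{\epsilon_f}$. Here $\epsilon_g$ is
the bias of the gradient estimates, and $\epsilon_f$ bounds the mean error of
the function estimates. The function errors must be sub-exponential, and the
gradient estimates must be accurate with probability above $1/2$. Moreover, the
bound is conditional on the event that the merit parameter settles above a given
positive constant, and the oracle guarantees are assumed to survive this
conditioning \cite[Assumption~3.2]{BXZ}. Such an event also appears in
\cite{BCRZ}. It is a hypothesis on the run of the algorithm, and one outlying
gradient estimate can violate it.

Later work has weakened the conditions on the oracles. Fang, Lavaei and Na
\cite{FLN} analyze a trust-region SQP method whose function errors have a
bounded moment of some order above one, and they also treat second-order
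stationarity. Their method has a monotone merit parameter driven by the gradient
estimates; see \cite[Section~4.3]{FNMK} for the hypotheses under which such
parameters stabilize. For unconstrained problems, Scheinberg and Xie \cite{SX}
allow gradient estimates that are accurate with probability below $1/2$,
provided the function errors have a bounded second moment. In both papers,
heavy-tailed errors lead to polynomial tail bounds. Arbitrarily corrupted
function values are allowed in the unconstrained analysis of \cite{BCMS}, which
bounds the expected number of iterations for sufficiently reliable oracles.
Methods for \eqref{eq:prob} that use no function values are studied in
\cite{GT26,OT,WFN}, under conditions on the mean or the moments of the gradient
error. The oracles considered here satisfy no such conditions.

\subsection{Contributions}

Let $p_0$ and $p_1$ be the probabilities with which function and gradient
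estimates are accurate. We prove the following.
\begin{enumerate}
\item The hypothesis on the merit parameter cannot be removed for \SSSQP. Even
with exact function values and $p_1$ arbitrarily close to one, that method may
never reach an $\eps$-stationary iterate (Theorem~\ref{thm:counter}).
\item A reversible step-search method, \RSSQP, attains the $O(\eps^{-2})$ bound
with an exponential tail and no conditioning, for all $p_0>1/2$ and $p_1>0$
(Theorem~\ref{thm:main}). No moment of either error needs to exist, and the
oracles of \cite{BXZ} are a special case. The bound holds for three quarters of
the iterates, and not just for one. To our knowledge, an exponential tail under
these oracles is new even without constraints.
\item For $p_1>1/2$, which is the range treated in \cite{BXZ}, the restriction
$\eps\gtrsim\sqrt{\epsilon_f}$ is unnecessary, at the price of a weaker tail
bound (Theorem~\ref{thm:free}).
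\item The accuracies in items 2 and 3 are optimal in order for methods that
return a point, and no small accuracy can be guaranteed for the remaining values
of $(p_0,p_1)$ (Theorem~\ref{thm:lower} and Table~\ref{tab:phase}).
\end{enumerate}

The main device is a stack of accepted iterates, each stored with a claim about
how far its objective value lies below that of a common reference point. Every
iteration retests the top claim and discards it if the test fails. Since all
claims refer to the same point, a correct claim on top certifies progress even
if those below it are false. A corrupted iteration therefore costs $O(1)$
iterations, however large its errors are.

Retesting and backtracking is adapted from the noisy search algorithms of Feige,
Raghavan, Peleg and Upfal \cite{FRPU}. Replacing a merit function by a bound on
the infeasibility follows \cite{GT10,CGT}. Trying several directions against a
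quadratic decrease threshold is standard in probabilistic direct search
\cite{GRVZ}. Item 3 uses the principle, known from sign descent \cite{SR}, that
normalized steps make progress if they are correct more often than not.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm. The
constraint Jacobian is $J(x)$, its pseudoinverse is $J(x)^\dagger$, and
$P(x)=I-J(x)^\dagger J(x)$ is the projector onto its null space. We omit the
argument $x$ when it is clear.

\subsection{Organization}

Section~\ref{sec:alg} describes the oracles and the method, and
Section~\ref{sec:analysis} proves the complexity bounds.
Section~\ref{sec:neg} contains the counterexample and the lower bounds, and
Section~\ref{sec:conc} lists open questions. Two proofs are deferred to the
appendices.

\section{Algorithm}\label{sec:alg}

We use the standing assumption of \cite{BXZ} on the problem, applied to the
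points that our algorithms generate.

\begin{assumption}\label{ass:prob}
An open convex set $\X$ contains every point at which the algorithm evaluates
$c$. On $\X$, the gradient $\nabla f$ is $L$-Lipschitz, the Jacobian $J$ is
$\Gamma$-Lipschitz and has full row rank, and
\[
 f\ge f_{\inf},\qquad \|\nabla f\|\le\kappa_g,\qquad \|c\|\le\kappa_c,\qquad
 \|J^\dagger\|\le\kappa_v .
\]
Without loss of generality, $L,\Gamma,\kappa_g,\kappa_c,\kappa_v\ge1$.
\end{assumption}

A point $x$ is \emph{$\eps$-stationary} if $\chi(x)\le\eps$, where
\[
 \chi(x):=\max\Big\{\min_{y}\|\nabla f(x)+J(x)^Ty\|,\ \sqrt{\|c(x)\|}\Big\}
 =\max\Big\{\|P\nabla f\|,\ \sqrt{\|c\|}\Big\}.
\]
On $\X$ we have $\chi\le\chi_{\max}:=\max\{\kappa_g,\sqrt{\kappa_c}\}$.

\subsection{Algorithmic components}

\begin{assumption}\label{ass:H}
Each matrix $H_k$ is symmetric and is chosen before the gradient estimates of
iteration $k$ are drawn. There are constants $0<\zeta\le\kappa_H$ such that
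$\|H_k\|\le\kappa_H$, and $u^TH_ku\ge\zeta\|u\|^2$ whenever $J(x_k)u=0$.
\end{assumption}

We put $\varrho:=\sqrt{\kappa_H/\zeta}$. Given a point $x$, such a matrix $H$,
a gradient estimate $\bar g$ and a radius $r\in(0,1]$, we solve
\begin{equation}\label{eq:kkt}
 \begin{bmatrix}H&J^T\\ J&0\end{bmatrix}
 \begin{bmatrix}\bar u\\ \bar y\end{bmatrix}
 =-\begin{bmatrix}\bar g\\ 0\end{bmatrix}
\end{equation}
and set $u=\bar u/\sqrt{\bar u^TH\bar u}$, with $u=0$ if $\bar u=0$. The trial
point consists of a normal step, a tangential step and a second-order
correction:
\begin{equation}\label{eq:trial}
 v=-J(x)^\dagger c(x),\quad d=v+ru,\quad w=-J(x)^\dagger c(x+d),\quad
 x^+(x,\bar g,r):=x+d+w .
\end{equation}
We also use the \emph{restoration step} $R(x):=x+sv$, where $s$ is the largest
number in $\{1,\frac12,\frac14,\dots\}$ with
$\|c(x+sv)\|\le(1-\frac s2)\|c(x)\|$. It requires no information about $f$.

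\subsection{Probabilistic oracles}

The probabilities below are conditional on everything that precedes the call.
Outside the stated events, the answers are arbitrary and may depend on the
whole history.

\begin{oracle}[Zeroth order]\label{or:0}
Given $x$, the oracle returns $\bar f$ such that
$\Prob[\,|\bar f-f(x)|\le\epsilon_f\,]\ge p_0$.
\end{oracle}

\begin{oracle}[First order]\label{or:1}
Given $x$ and $r\in(0,1]$, the oracle returns $\bar g$ such that, with
probability at least $p_1$,
\begin{equation}\label{eq:acc}
 \|\bar g-\nabla f(x)\|\le\epsilon_g+\kappa_r r+\eta(r)\chi(x).
\end{equation}
Here $\kappa_r\ge0$, and $\eta:(0,1]\to[0,\infty]$ is nondecreasing with
$\eta(r)\to0$ as $r\to0$. If $\eta(r)=\infty$, then \eqref{eq:acc} is regarded
as always true.
\end{oracle}

We call $\bar g$ \emph{accurate} if \eqref{eq:acc} holds. We assume
$\epsilon_f\le1$, which can be arranged by scaling $f$. The case $\eta\equiv0$
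is the usual trust-region oracle. To compare with \cite{BXZ}, let $\bar d$ solve
\eqref{eq:kkt} with right-hand side $-(\bar g,c)$, let
$\bar\tau\in(0,\bar\tau_{-1}]$ be a merit parameter, and put
$\Delta l=-\bar\tau\bar g^T\bar d+\|c\|_1$. The first-order oracle of
\cite{BXZ} takes a step size $\alpha$ and guarantees, with probability above
$1/2$, that
\begin{equation}\label{eq:old}
 \|\bar g-\nabla f(x)\|\le
 \max\{\epsilon_g,\ \kappa_{\rm FO}\,\alpha\sqrt{\Delta l}\}.
\end{equation}

\begin{lemma}\label{lem:oracles}
Suppose Assumptions~\ref{ass:prob} and~\ref{ass:H} hold.
\begin{enumerate}
\item[(i)] If $\E|\bar f-f(x)|\le\epsilon$, then Oracle~\ref{or:0} holds with
$\epsilon_f=4\epsilon$ and $p_0=3/4$.
\item[(ii)] There is a constant $C_l$ such that
$\Delta l\le C_l^2\,(\chi(x)+\|\bar g-\nabla f(x)\|)^2$.
\item[(iii)] Let $\alpha=\alpha(r)$ be nondecreasing and tend to zero with $r$,
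however slowly. Then \eqref{eq:old} implies \eqref{eq:acc} with $\kappa_r=0$
and a suitable $\eta$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:oracles}. Thus the oracles of \cite{BXZ} are
instances of ours. By (ii) with $\bar g=\nabla f(x)$, the quantity
$\sqrt{\Delta l}$ that defines the stopping time in \cite{BXZ} is at most
$C_l\chi(x)$, so our bounds also apply to that stopping time.

\subsection{Algorithmic framework}

Suppose $p_0>1/2$ and $p_1>0$. Let $N_1=\lceil5/p_1\rceil$, and let $N_0$ be the
least odd integer with
\[
 2N_0(p_0-\tfrac12)^2\ge\ln\big(100(N_1+2)\big).
\]
We write $\hat f(x)$ for the median of $N_0$ fresh calls to Oracle~\ref{or:0}.
The feasibility tolerance in iteration $k$ is
\[
 \omega_k:=\max\{1/(k+1),\ \epsilon_f\}.
\]
Algorithm~\ref{alg:main} maintains a stack of \emph{records} $(x,\ell)$. The
bottom record is $(z,0)$, and we call $z$ the \emph{anchor}. The record
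$(x,\ell)$ claims that $f(z)-f(x)$ is at least about $\ell$. The iterate $x_k$
is the point of the top record.

\begin{algorithm}[ht]
\caption{Reversible Step-Search SQP (\RSSQP)}\label{alg:main}
\begin{algorithmic}[1]
\Require $x_0\in\R^n$; $\gamma,\theta\in(0,1)$; oracle parameters
$\epsilon_f,p_0,p_1$
\State Initialize the stack with the record $(x_0,0)$, and set $r_0=1$
\For{$k=0,1,2,\dots$}
 \State Let $(z_k,0)$ be the bottom record and $(x_k,\ell_k)$ the top record
 \State Compute $\hat f(z_k)$ and $\hat f(x_k)$, using one common value if there
 is only one record
 \If{$\|c(x_k)\|>40\omega_k$ \textbf{ or }
 $\hat f(z_k)-\hat f(x_k)<\ell_k-4\epsilon_f$}\label{line:test}
  \State Set $r_{k+1}=r_k$
  \If{there are at least two records}
   \State Remove the top record \Comment{retreat}
  \Else
   \State Replace $(z_k,0)$ by $(R(z_k),0)$ \Comment{restoration}
  \EndIf
 \Else
  \For{$i=1,\dots,N_1$}
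   \State Draw $\bar g_k^i$ from Oracle~\ref{or:1} at $(x_k,r_k)$
   \State Set $x_k^i=x^+(x_k,\bar g_k^i,r_k)$, using $H_k$, and
   $\ell_k^i=\hat f(z_k)-\hat f(x_k^i)$
  \EndFor
  \If{some $i$ satisfies $\|c(x_k^i)\|\le\omega_k$ and
  $\ell_k^i\ge\ell_k+\theta r_k^2$}
   \State Push $(x_k^i,\ell_k^i)$ for such an $i$ with the largest $\ell_k^i$
   \Comment{successful}
   \State Set $r_{k+1}=\min\{1,r_k/\gamma\}$
  \Else
   \State Set $r_{k+1}=\max\{\gamma r_k,\sqrt{\omega_k}\}$
   \Comment{unsuccessful}
  \EndIf
 \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{remark}
Three features of \RSSQP{} deserve comment.
\begin{itemize}
\item (Inputs) The method uses neither $\eps$, nor $\epsilon_g$, nor any
constant from Assumption~\ref{ass:prob}. Lower bounds on $p_0$ and $p_1$
suffice. For the oracles of \cite{BXZ} one can always take $p_0=3/4$ and
$p_1=1/2$.
\item (Cost) An iteration makes at most $N_1$ first-order and $(N_1+2)N_0$
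zeroth-order calls. This exceeds the three calls of \SSSQP, but does not depend
on the target accuracy or confidence. All trial points of an iteration share
one Jacobian and one matrix in \eqref{eq:kkt}.
\item (Radius) By induction, $\sqrt{\omega_k}\le r_k\le1$ for all $k$. In
particular, $\epsilon_f\le r_k^2$, and the radius increases only in successful
iterations.
\end{itemize}
\end{remark}

\section{Theoretical analysis}\label{sec:analysis}

Assumptions~\ref{ass:prob} and~\ref{ass:H} are in force throughout this section.
We first bound the effect of a single step. We then count iterations along an
arbitrary realization, and use probability only at the end.

\subsection{Preliminaries and definitions}

Put $s_0:=1/(2\Gamma\kappa_v^2\kappa_c)$ and
$\Delta_f:=f(x_0)-f_{\inf}+2\kappa_g\kappa_v\|c(x_0)\|$.

\begin{lemma}\label{lem:rest}
The point $z$ obtained from $x_0$ by $j$ restoration steps satisfies
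$\|c(z)\|\le\kappa_ce^{-js_0/2}$ and $f(z)-f_{\inf}\le\Delta_f$.
\end{lemma}

\begin{proof}
Since $Jv=-c$, for $s\in(0,1]$ we have
$\|c(x+sv)\|\le(1-s)\|c(x)\|+\frac\Gamma2s^2\kappa_v^2\|c(x)\|^2$. Hence every
$s\le2s_0$ passes the test, and the accepted value is at least $s_0$. This gives
the first bound. The accepted step also satisfies
\[
 \|R(x)-x\|\le s\kappa_v\|c(x)\|\le2\kappa_v\big(\|c(x)\|-\|c(R(x))\|\big).
\]
Summing gives $\|z-x_0\|\le2\kappa_v\|c(x_0)\|$, and the second bound follows.
\end{proof}

The next lemma holds for an arbitrary vector $\bar g$. Define
\begin{gather*}
 K_d:=40\kappa_v+\zeta^{-1/2},\qquad K_w:=\tfrac12\kappa_v\Gamma K_d^2,\qquad
 K_c:=\Gamma(K_d+K_w)K_w,\\
 K_f:=\kappa_g(40\kappa_v+K_w)+\tfrac L2(K_d+K_w)^2 .
\end{gather*}

\begin{lemma}\label{lem:step}
Let $r\in(0,1]$ and $\|c(x)\|\le40r^2$, and let $u$ and $x^+$ be given by
\eqref{eq:kkt}--\eqref{eq:trial}. Put $S=\{u':Ju'=0,\ u'^THu'\le1\}$ and
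$a=\max_{u'\in S}\nabla f(x)^Tu'$. Then
\begin{enumerate}
\item[(i)] $\|c(x^+)\|\le K_cr^3$ and
$f(x^+)\le f(x)+r\nabla f(x)^Tu+K_fr^2$;
\item[(ii)] $\|P\nabla f(x)\|/\sqrt{\kappa_H}\le a\le\kappa_g/\sqrt\zeta$;
\item[(iii)] $\nabla f(x)^Tu\le
\min\{a,\ -a+2\zeta^{-1/2}\|\bar g-\nabla f(x)\|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ is symmetric. Within the null space of $J$, it contains the ball of
radius $\kappa_H^{-1/2}$ and lies in the ball of radius $\zeta^{-1/2}$. This
proves (ii).

By \eqref{eq:kkt}, $\bar g^Tu'=-\bar u^THu'$ for all $u'\in S$. By the
Cauchy--Schwarz inequality, $u$ therefore minimizes $\bar g^Tu'$ over $S$. Let
$u^*\in S$ satisfy $\nabla f^Tu^*=-a$, and let $e=\|\bar g-\nabla f\|$. Then
$\nabla f^Tu\le a$ and
\[
 \nabla f^Tu\le\bar g^Tu+e/\sqrt\zeta\le\bar g^Tu^*+e/\sqrt\zeta
 \le-a+2e/\sqrt\zeta ,
\]
which is (iii).

For (i), note that $\|v\|\le40\kappa_vr^2$ and $\|d\|\le K_dr$. Since $Jd=-c$,
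we have $\|c(x+d)\|\le\frac\Gamma2\|d\|^2$, and so $\|w\|\le K_wr^2$. Since
$J(x)w=-c(x+d)$,
\[
 \|c(x^+)\|=\Big\|\int_0^1\big(J(x+d+sw)-J(x)\big)w\,ds\Big\|
 \le\Gamma(\|d\|+\|w\|)\|w\|\le K_cr^3 .
\]
The bound on $f(x^+)$ follows from
$f(x^+)\le f(x)+\nabla f^T(v+ru+w)+\frac L2\|d+w\|^2$.
\end{proof}

We now fix the remaining constants. Let
\[
 K:=K_f+\frac{2\kappa_r}{\sqrt\zeta}+8,\qquad
 A:=\frac{70(\Delta_f+2)}{\theta\gamma^4},\qquad
 \Lambda(t):=2+\frac2{s_0}\ln(\kappa_ct)+\frac12\log_{1/\gamma}t .
\]
Choose $r_*\in(0,1]$ so small that
\begin{equation}\label{eq:rstar}
 K_cA^2r_*\le1,\qquad \eta(r_*)\le\frac1{8\varrho},\qquad
 \Lambda(t)\le\frac t{40}\ \text{ for all }t\ge r_*^{-2},
\end{equation}
and set
\begin{equation}\label{eq:C}
 C:=A\max\big\{\sqrt{40},\ 2\sqrt{\kappa_H}(K+1),\ \chi_{\max}/r_*\big\}.
\end{equation}
The constant $C$ has no further dependence on the dimension, and does not depend
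on $p_0$, $p_1$, $\epsilon_f$ or $\epsilon_g$. For the analysis only, fix an
integer $t\ge1$ and put
\begin{equation}\label{eq:scales}
 \bar\omega:=\max\{1/t,\epsilon_f\},\qquad \bar r:=A\sqrt{\bar\omega},\qquad
 h:=A\bar\omega,\qquad \eps_t:=8\varrho\,\epsilon_g+C\sqrt{\bar\omega}.
\end{equation}
The choice of $A$ gives
\begin{equation}\label{eq:Afacts}
 \theta\gamma^4\bar r^2\ge h,\qquad \sqrt{40\bar\omega}\le\gamma\bar r,\qquad
 (\Delta_f+2\epsilon_f)/h\le t/70 .
\end{equation}
All counts below refer to iterations $k\in\{0,\dots,t-1\}$.

\begin{definition}
An iteration is \textbf{true} if all medians computed in it have error at most
$\epsilon_f$ and, in case it draws gradient estimates, at least one of them is
accurate. Otherwise it is \textbf{false}.
\end{definition}

\begin{definition}
Iteration $k$ is \textbf{regular} if it is true and $k\ge\lfloor t/40\rfloor$.
We let $F$ be the number of irregular iterations. Among these, $F_+$ are
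successful and $F_-$ are retreats, so that $F_++F_-\le F$.
\end{definition}

\begin{definition}
The \textbf{gain} of a successful iteration $k$ is $\ell_{k+1}-\ell_k$. The
success is \textbf{large} if its gain is at least $h$.
\end{definition}

Note that $\omega_k\ge\bar\omega$ for all $k<t$, and that
$\omega_k\le40\bar\omega$ for all regular $k$.

\subsection{Main technical results}

The first lemma limits the harm done by irregular iterations. The sizes of their
errors play no role.

\begin{lemma}\label{lem:stack}
In every realization there are at most $F_+$ regular retreats and at most
$F_-+t/70$ regular large successes.
\end{lemma}

\begin{proof}
The anchor changes only when it is alone on the stack. It is therefore one
fixed point $z$ during the lifetime of any other record. Call a record
\emph{sound} if it was pushed in a regular iteration. A sound record $(x,\ell)$
satisfies
\begin{equation}\label{eq:sound}
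 \|c(x)\|\le40\bar\omega\qquad\text{and}\qquad f(z)-f(x)\ge\ell-2\epsilon_f .
\end{equation}
If it is on top in a regular iteration $k$, then $\|c(x)\|\le40\omega_k$ and
$\hat f(z)-\hat f(x)\ge\ell-4\epsilon_f$, so it is not removed. Hence each
regular retreat removes a record pushed in an irregular iteration. This proves
the first bound.

It also follows that at most $F_-$ sound records are ever removed. Suppose that
$j\ge1$ records pushed by regular large successes remain after iteration $t-1$,
and let $(x,\ell)$ be the highest of them. The number $\ell$ is the sum of the
gains of this record and of those between it and the anchor. All gains are
positive, so $\ell\ge jh$. By \eqref{eq:sound} and Lemma~\ref{lem:rest},
$\ell\le\Delta_f+2\epsilon_f$. Thus $j\le t/70$ by \eqref{eq:Afacts}.
\end{proof}

Next we show that a small radius guarantees progress at a nonstationary iterate.

\begin{lemma}\label{lem:progress}
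Suppose $\bar r\le r_*$. Let $k$ be a regular iteration that is neither a retreat
nor a restoration. If $\chi(x_k)>\eps_t$ and $r_k\le\bar r$, then $k$ is a large
success.
\end{lemma}

\begin{proof}
Write $r=r_k$ and $\chi=\chi(x_k)$. The condition in line~\ref{line:test} is
false and the iteration is true, so
\begin{equation}\label{eq:passed}
 \|c(x_k)\|\le40\omega_k\le40r^2,\qquad f(z_k)-f(x_k)\ge\ell_k-6\epsilon_f .
\end{equation}
By \eqref{eq:C}, $\sqrt{\|c(x_k)\|}\le\sqrt{40}\,\bar r\le\eps_t$, and hence
$\chi=\|P\nabla f(x_k)\|$. Let $\bar g_k^i$ be accurate, and let $u$ be the
corresponding direction. Both $\epsilon_g$ and $\eta(r)\chi$ are at most
$\chi/(8\varrho)$. So Lemma~\ref{lem:step}(ii)--(iii) gives
\[
 \nabla f(x_k)^Tu\le-\frac{\chi}{\sqrt{\kappa_H}}
 +\frac2{\sqrt\zeta}\Big(\frac{\chi}{4\varrho}+\kappa_rr\Big)
 =-\frac{\chi}{2\sqrt{\kappa_H}}+\frac{2\kappa_rr}{\sqrt\zeta}.
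\]
We combine this with Lemma~\ref{lem:step}(i), \eqref{eq:passed} and
$\epsilon_f\le r^2$. Since $\chi\ge2\sqrt{\kappa_H}(K+1)\bar r$ by
\eqref{eq:C}, we obtain
\[
 \ell_k^i-\ell_k\ \ge\ f(x_k)-f(x_k^i)-8\epsilon_f
 \ \ge\ \frac{r\chi}{2\sqrt{\kappa_H}}-Kr^2\ \ge\ r\bar r .
\]
Here $r\bar r\ge\theta r^2$, and $r\bar r\ge h$ because $r\ge\sqrt{\bar\omega}$.
Finally, Lemma~\ref{lem:step}(i) and \eqref{eq:rstar} give
$\|c(x_k^i)\|\le K_c\bar r^3=K_cA^2\bar r\,\bar\omega\le\omega_k$. Thus the index
$i$ is acceptable, and the record that is pushed has gain at least $h$.
\end{proof}

\begin{lemma}\label{lem:radius}
Suppose $\bar r\le r_*$. The number of regular unsuccessful iterations with
$r_k>\bar r$ is at most $1+\frac12\log_{1/\gamma}t+F_++F_-+t/70$.
\end{lemma}

\begin{proof}
Let $\Psi_k=\max\{0,\log_{1/\gamma}(r_k/(\gamma\bar r))\}$. Since
$\bar r\ge t^{-1/2}$, we have $\Psi_0\le1+\frac12\log_{1/\gamma}t$. In each
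iteration being counted, \eqref{eq:Afacts} gives
$\sqrt{\omega_k}\le\gamma\bar r<\gamma r_k$. So $r_{k+1}=\gamma r_k$ and
$\Psi_{k+1}=\Psi_k-1$.

An increase of $\Psi$ is at most one, and it requires a successful iteration with
$r_k>\gamma^2\bar r$. The gain of such an iteration is at least
$\theta\gamma^4\bar r^2\ge h$. By Lemma~\ref{lem:stack}, there are therefore at
most $F_++F_-+t/70$ increases. The claim follows because $\Psi_t\ge0$.
\end{proof}

The only probabilistic ingredient is the following.

\begin{lemma}\label{lem:prob}
With probability at least $1-e^{-t/150}$, at most $t/25$ of the first $t$
iterations are false.
\end{lemma}

\begin{proof}
Condition on the past of an iteration. By the Azuma--Hoeffding inequality, a
given median has error above $\epsilon_f$ with probability at most
$e^{-2N_0(p_0-1/2)^2}\le1/(100(N_1+2))$. There are at most $N_1+2$ medians. The
probability of drawing $N_1$ inaccurate gradient estimates is at most
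$(1-p_1)^{N_1}\le e^{-5}<1/100$. So the iteration is false with conditional
probability at most $1/50$.

The number $Y$ of false iterations therefore satisfies
$\E[2^Y]\le(1+1/50)^t\le e^{t/50}$. Markov's inequality gives
$\Prob[Y\ge t/25]\le(e/4)^{t/50}\le e^{-t/150}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:prob} and~\ref{ass:H} hold, and
Oracles~\ref{or:0} and~\ref{or:1} hold with $p_0>1/2$ and $p_1>0$. Let $C$ be
given by \eqref{eq:C}. For every $t\ge1$, with probability at least
$1-e^{-t/150}$, at least $3t/4$ of the indices $k\in\{0,\dots,t-1\}$ of
Algorithm~\ref{alg:main} satisfy
\[
 \chi(x_k)\le8\varrho\,\epsilon_g+C\max\{t^{-1/2},\sqrt{\epsilon_f}\}.
\]
\end{theorem}

\begin{proof}
The right-hand side is $\eps_t$. If $\bar r>r_*$, then $\eps_t\ge\chi_{\max}$ by
\eqref{eq:C}, and there is nothing to prove. So let $\bar r\le r_*$. Then
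$t\ge r_*^{-2}$, and hence $\Lambda(t)\le t/40$.

A success with $r_k>\bar r$ is large by \eqref{eq:Afacts}. Together with
Lemma~\ref{lem:progress}, this shows that an iteration with $\chi(x_k)>\eps_t$
is of one of five types:
\begin{enumerate}
\item[(a)] an irregular iteration;
\item[(b)] a regular retreat;
\item[(c)] a regular large success;
\item[(d)] a regular unsuccessful iteration with $r_k>\bar r$;
\item[(e)] a restoration.
\end{enumerate}
There are $F$ iterations of type (a). Lemma~\ref{lem:stack} bounds types (b)
and (c), and Lemma~\ref{lem:radius} bounds type (d). A restoration requires
$\|c(z_k)\|>40\omega_k>1/t$, so by Lemma~\ref{lem:rest} there are at most
$1+\frac2{s_0}\ln(\kappa_ct)$ of them. Adding these bounds gives
\[
 \#\{k<t:\chi(x_k)>\eps_t\}\le F+2(F_++F_-)+\frac{t}{35}+\Lambda(t)
 \le3F+\frac t{35}+\frac t{40}.
\]
On the event of Lemma~\ref{lem:prob} we have $F\le t/40+t/25$. The right-hand
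side is then at most $(0.195+0.029+0.025)\,t<t/4$.
\end{proof}

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, let
$T_\eps=\min\{k:\chi(x_k)\le\eps\}$. If $\eps>0$ and
$\eps\ge16\varrho\,\epsilon_g+2C\sqrt{\epsilon_f}$, then
\[
 \Prob[T_\eps<t]\ge1-e^{-t/150}\qquad
 \text{for all integers }t\ge4C^2\eps^{-2}.
\]
\end{corollary}

\begin{proof}
For such $\eps$ and $t$ we have $\eps_t\le\eps$.
\end{proof}

\begin{remark}
We record some consequences.
\begin{itemize}
\item (Complexity) With probability at least $1-\beta$, the method reaches an
$\eps$-stationary iterate in $O(\eps^{-2}+\ln(1/\beta))$ iterations. Moreover,
$T_\eps$ is finite almost surely and $\E[T_\eps]=O(\eps^{-2})$. Neither these
bounds nor the admissible range of $\eps$ deteriorate as $p_1\to0$. Only the
number of oracle calls per iteration grows.
\item (Returning a point) For $t\ge330$, a uniformly chosen iterate among the
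first $t$ is $\eps_t$-stationary with probability at least $2/3$.
\item (Adversarial errors) The conclusion of Theorem~\ref{thm:main} holds in
every realization with at most $t/25$ false iterations, wherever they occur.
\end{itemize}
\end{remark}

\subsection{Removing the dependence on the function noise}

When $p_1>1/2$, the zeroth-order oracle can be ignored. Given a budget $t$, put
$r=t^{-1/2}$. Apply restoration steps to the initial point until $\|c\|\le r^2$,
which takes $O(1+\ln t)$ steps by Lemma~\ref{lem:rest}. Call the result
$\tilde x_0$, and for $k=0,\dots,t-1$ set
\begin{equation}\label{eq:free}
 \tilde x_{k+1}=x^+(\tilde x_k,\bar g_k,r),
\end{equation}
where $\bar g_k$ is a single answer of Oracle~\ref{or:1} at $(\tilde x_k,r)$.

\begin{theorem}\label{thm:free}
Suppose Assumptions~\ref{ass:prob} and~\ref{ass:H} hold for \eqref{eq:free},
and Oracle~\ref{or:1} holds with $q:=2p_1-1>0$. There is a constant $C'$,
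depending only on $q$, $\kappa_r$, $\eta$, $\Delta_f$ and the constants in these
assumptions, with the following property. For all $t\ge1$ and $\beta\in(0,1)$,
with probability at least $1-\beta$,
\[
 \frac1t\sum_{k=0}^{t-1}\chi(\tilde x_k)\le\frac{8\varrho}{q}\,\epsilon_g
 +C'\Big(\frac1{\sqrt t}+\frac{\ln(1/\beta)}t\Big).
\]
\end{theorem}

\begin{proof}
Since $\chi\le\chi_{\max}$, we may enlarge $C'$ and assume that $t$ is so large
that $K_cr\le1$ and $\eta(r)\le q/(8\varrho)$. By Lemma~\ref{lem:step}(i) and
induction, $\|c(\tilde x_k)\|\le r^2$ for all $k$. Let $u_k$ and $a_k$ be the
quantities $u$ and $a$ of Lemma~\ref{lem:step} in iteration $k$. Then
\begin{equation}\label{eq:chia}
 \chi(\tilde x_k)\le\sqrt{\kappa_H}\,a_k+r .
\end{equation}
Let $Y_k=1$ if $\bar g_k$ is accurate, and $Y_k=-1$ otherwise. In both cases,
Lemma~\ref{lem:step}(iii) and \eqref{eq:chia} give
\[
 \nabla f(\tilde x_k)^Tu_k\le-\Big(Y_k-\frac q4\Big)a_k
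 +\frac2{\sqrt\zeta}\big(\epsilon_g+(\kappa_r+1)r\big).
\]
We insert this in Lemma~\ref{lem:step}(i), sum over $k$, and use
$f(\tilde x_0)-f(\tilde x_t)\le\Delta_f$. This yields
\begin{equation}\label{eq:sumfree}
 \sum_{k<t}\Big(Y_k-\frac q4\Big)a_k\le\frac{2t\epsilon_g}{\sqrt\zeta}
 +\Big(\Delta_f+K_f+\frac{2(\kappa_r+1)}{\sqrt\zeta}\Big)\sqrt t .
\end{equation}

The number $a_k$ is determined before $\bar g_k$ is drawn, and the conditional
mean of $Y_k$ is at least $q$. Put $\lambda=q\sqrt\zeta/\kappa_g$, so that
$\lambda a_k\le q$. Hoeffding's lemma gives
\[
 \E\big[e^{-\lambda Y_ka_k}\mid\text{past}\big]
 \le e^{-\lambda qa_k+\lambda^2a_k^2/2}\le e^{-\lambda qa_k/2}.
\]
Hence $\exp(-\lambda\sum_{k<t}(Y_k-q/2)a_k)$ has mean at most one. By Markov's
inequality, with probability at least $1-\beta$,
\[
 \sum_{k<t}\Big(Y_k-\frac q2\Big)a_k\ge-\frac{\ln(1/\beta)}\lambda .
\]
Subtracting this from \eqref{eq:sumfree} bounds $\frac q4\sum_{k<t}a_k$, and
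\eqref{eq:chia} completes the proof.
\end{proof}

At least three quarters of the values $\chi(\tilde x_k)$ are at most four times
their average. So for every $\eps>0$ with $\eps\ge64\varrho\,\epsilon_g/q$, a
budget $t=O(\eps^{-2}+\eps^{-1}\ln(1/\beta))$ makes three quarters of the
iterates $\eps$-stationary with probability at least $1-\beta$, whatever
$\epsilon_f$ is. Running \eqref{eq:free} afresh for $t=1,2,4,\dots$ bounds the
first hitting time by the same order without knowledge of $\eps$.

\section{Negative results}\label{sec:neg}

We first show that a change of algorithm was necessary, and then that the
accuracies obtained above cannot be improved.

\subsection{Failure of \SSSQP{} without the merit parameter hypothesis}

\begin{theorem}\label{thm:counter}
Fix any admissible parameters of \SSSQP{} with $H_k=I$ and $\epsilon_f=0$, and
let $\delta\in(0,\frac12)$ and $\beta\in(0,1)$. There are a problem with $n=3$
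and $m=1$, a number $\eps>0$, and oracles such that
\begin{enumerate}
\item[(i)] Assumption~\ref{ass:prob} holds for every run of \SSSQP, and $J$ is
bounded;
\item[(ii)] function values are exact, and each gradient estimate is exact with
probability at least $1-\delta$;
\item[(iii)] the iterates of \SSSQP{} satisfy
$\Prob[\chi(x_k)>\eps\text{ for all }k]\ge1-\beta$.
\end{enumerate}
\end{theorem}

In the example, each corrupted estimate returns the iterate to the feasible set
and makes the merit parameter very small. The curvature of the constraint then
forces short steps, and the whole path has small length. The proof is in
Appendix~\ref{app:counter}. The result does not contradict the conditional
theorem of \cite{BXZ}.

\subsection{Lower bounds}

We consider arbitrary, possibly randomized, methods that start at $x_0=0$, may
query any point, and return a point $\hat x$. Let $\mathcal P$ be the class of
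problems, in any dimension, with $c(x)=x_n$, where $f$ does not depend on the
last coordinate $x_n$, $\nabla f$ is $1$-Lipschitz, $\|\nabla f\|\le1$ and
$f(0)-\inf f\le2$. In this class $\chi\ge\|\nabla f\|$. The results of
Section~\ref{sec:analysis} apply to it with $\X=\{|x_n|<1\}$ and absolute
constants.

\begin{theorem}\label{thm:lower}
Let $\epsilon_f\in(0,1]$, $\epsilon_g,p_0,p_1\in[0,1]$, $\kappa_r=0$ and
$\eta\equiv0$. Fix a method that makes at most $t$ oracle calls. For each
statement below, there are a problem in $\mathcal P$ and valid oracles for which
it holds.
\begin{enumerate}
\item[(i)] With probability at least $1/2$, we have $\chi\ge\epsilon_g/2$ at
$\hat x$ and at all query points.
\item[(ii)] With probability at least $(1-p_1)^t/2$, we have $\chi\ge1/2$ at
$\hat x$ and at all query points.
\item[(iii)] If $p_1\le1/2$, then
$\Prob[\chi(\hat x)\ge\sqrt{\epsilon_f/2}\,]\ge1/2$.
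\item[(iv)] If $p_0\le1/2$ and $p_1\le1/2$, then
$\Prob[\chi(\hat x)\ge1/\sqrt2\,]\ge1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) let $b=\epsilon_g$, and for (ii) let $b=1$. Take
$n-1\ge8(t+1)/\epsilon_f^2$ and write $x=(y,x_n)$. With $e_i$ the coordinate
vectors of $\R^{n-1}$, define
\[
 f_0(x)=b\sqrt{2+\|y\|^2},\qquad f_i(x)=b\sqrt{1+\|y-e_i\|^2}
 \quad(1\le i\le n-1).
\]
Each $f_i$ gives a problem in $\mathcal P$, and $\|\nabla f_i\|\le b$. Say that
$i$ is \emph{exposed} at $x$ if $|y_i|>\frac{\epsilon_f}2\|y\|$. At most
$4/\epsilon_f^2$ indices are exposed at any point. If $i$ is not exposed at $x$,
then
\[
 |f_i(x)-f_0(x)|\le\frac{2|y_i|}{\sqrt{2+\|y\|^2}}\le\epsilon_f,\qquad
 \|y-e_i\|^2\ge\|y\|^2-\|y\|+1\ge\frac34 .
\]
The second inequality gives $\|\nabla f_i(x)\|\ge b\sqrt{3/7}\ge b/2$.

For the objective $f_i$, let Oracle~\ref{or:0} return $f_0(x)$ if $i$ is not
exposed at $x$, and $f_i(x)$ otherwise. In case (i), let Oracle~\ref{or:1}
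always return $0$. In case (ii), let it return $\nabla f_i(x)$ with probability
$p_1$, by an independent coin, and $0$ otherwise. These oracles are valid.

Consider the reference run in which the answers are always $f_0(x)$ and $0$. It
produces at most $t+1$ points, at which at most half of the indices are exposed.
By averaging, some fixed $i$ is never exposed with probability at least $1/2$.
In case (i), the run on $f_i$ coincides with the reference run on this event. In
case (ii), it does so if in addition all the coins fail, which has probability
at least $(1-p_1)^t$. This proves (i) and (ii).

For (iii) let $b=\epsilon_f$, and for (iv) let $b=1$. Take $n=2$, write
$x=(y,x_2)$, and define
\[
 f_1(x)=b\sin(y/\sqrt b),\qquad f_2(x)=b\cos(y/\sqrt b).
\]
Both give problems in $\mathcal P$. Let Oracle~\ref{or:1} return $\nabla f_1(x)$
or $\nabla f_2(x)$ according to a fair coin. Let Oracle~\ref{or:0} return $0$ in
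case (iii), and $f_1(x)$ or $f_2(x)$ according to a fair coin in case (iv). The
same oracles are valid for both objectives, so $\hat x$ has the same law for
both. Since $\|\nabla f_1\|^2+\|\nabla f_2\|^2=b$ everywhere, there is
$j\in\{1,2\}$ with $\Prob[\|\nabla f_j(\hat x)\|\ge\sqrt{b/2}\,]\ge1/2$.
\end{proof}

Call an accuracy $\eps$ \emph{attainable} if some method returns an
$\eps$-stationary point with probability at least $2/3$, for all problems in
$\mathcal P$ and all valid oracles, within a number of calls that does not depend
on the dimension. Theorems~\ref{thm:main}, \ref{thm:free} and~\ref{thm:lower}
determine the order of the infimum of the attainable accuracies in all cases; see
Table~\ref{tab:phase}.

\begin{table}[ht]
\centering
\caption{Best attainable accuracy for $\epsilon_f\in(0,1]$ and
$\epsilon_g\in[0,1]$. The implied constant in the first row may depend on $p_1$.}
\label{tab:phase}
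\smallskip
\begin{tabular}{llll}
\toprule
Reliabilities & Accuracy & Upper bound & Lower bound\\
\midrule
$p_1>\frac12$ & $\Theta(\epsilon_g)$ & Theorem~\ref{thm:free} &
Theorem~\ref{thm:lower}(i)\\[2pt]
$0<p_1\le\frac12<p_0$ & $\Theta(\epsilon_g+\sqrt{\epsilon_f})$ &
Theorem~\ref{thm:main} & Theorem~\ref{thm:lower}(i), (iii)\\[2pt]
$p_1=0$, or $p_0,p_1\le\frac12$ & $\Theta(1)$ & return $x_0$ &
Theorem~\ref{thm:lower}(ii), (iv)\\
\bottomrule
\end{tabular}
\end{table}

Both terms of the bound $O(\eps^{-2}+\ln(1/\beta))$ are needed as well. For
$p_1<1$, Theorem~\ref{thm:lower}(ii) shows that the failure probability cannot
decay faster than exponentially. Even with exact oracles and no constraints,
every deterministic method needs $\Omega(L\Delta\eps^{-2})$ queries to find a
point with $\|\nabla f\|\le\eps$, in the worst case over dimensions and over
functions with $L$-Lipschitz gradient and $f(x_0)-\inf f\le\Delta$
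\cite[Theorem~1]{CDHS}.

\section{Conclusion}\label{sec:conc}

The $O(\eps^{-2})$ bound with an exponential tail holds without a hypothesis on
a merit parameter and without moment conditions, once the step search is allowed
to withdraw accepted steps. It does not hold unconditionally for \SSSQP. The best
attainable accuracy changes at $p_1=1/2$, and the function noise matters only at
or below this threshold.

Two questions remain open. First, parts (iii) and (iv) of
Theorem~\ref{thm:lower} concern a returned point. They do not bound the time
needed to visit a stationary point without recognizing it. Second, below the
level $\sqrt{\epsilon_f}$ we do not know whether the term
$\eps^{-1}\ln(1/\beta)$ arising from Theorem~\ref{thm:free} can be reduced to
$\ln(1/\beta)$. We have not optimized the constants or tested the methods
numerically.

\appendix

\section{Proof of Lemma~\ref{lem:oracles}}\label{app:oracles}

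Part (i) is Markov's inequality.

For (ii), put $e=\|\bar g-\nabla f(x)\|$ and $\chi=\chi(x)$. Write
$\bar d=v+\tilde u$, where $v=-J^\dagger c$ and $J\tilde u=0$. Multiplying
$H\bar d+J^T\bar y=-\bar g$ by $\tilde u^T$ gives
$\zeta\|\tilde u\|\le\|P\bar g\|+\kappa_H\|v\|$. We also have
\[
 \|P\bar g\|\le\chi+e,\qquad
 \|v\|\le\kappa_v\min\{\chi^2,\sqrt{\kappa_c}\,\chi\},\qquad
 \|c\|_1\le\sqrt m\,\chi^2 .
\]
Therefore each term on the right of
\[
 \Delta l\le\bar\tau_{-1}\big(\kappa_g\|v\|+e\|v\|
 +\|P\bar g\|\,\|\tilde u\|\big)+\|c\|_1
\]
is at most a constant times $(\chi+e)^2$.

For (iii), by (ii) and \eqref{eq:old}, either $e\le\epsilon_g$ or
$e\le\kappa_{\rm FO}C_l\alpha(\chi+e)$. If $\kappa_{\rm FO}C_l\alpha\le1/2$, the
second alternative gives $e\le2\kappa_{\rm FO}C_l\alpha\chi$. So we may take
$\eta(r)=2\kappa_{\rm FO}C_l\alpha(r)$ when this number is at most one, and
$\eta(r)=\infty$ otherwise. \qed

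\section{Proof of Theorem~\ref{thm:counter}}\label{app:counter}

We recall what is needed about \SSSQP{} when $m=1$, $H_k=I$ and function values
are exact. At $x=x_k$ it solves $\bar d+J^T\bar y=-\bar g$ and $J\bar d=-c$, so
that $\bar g^T\bar d+\|\bar d\|^2=c\bar y$. It chooses
$0<\bar\tau_k\le\bar\tau_{k-1}$, and if $c\bar y>0$ it ensures
$\bar\tau_k\le(1-\sigma)/|\bar y|$, where $\sigma\in(0,1)$. Consequently
\[
 \Delta l=\bar\tau_k(\|\bar d\|^2-c\bar y)+|c|\ge0 .
\]
With a step size $\alpha\in(0,1]$, it moves to $x^+=x+\alpha\bar d$ if and only
if
\begin{equation}\label{eq:armijo}
 \bar\tau_kf(x^+)+|c(x^+)|\le\bar\tau_kf(x)+|c(x)|-\alpha\theta\Delta l ,
\end{equation}
and otherwise it stays at $x$. The rule for updating $\alpha$ will not matter.

\paragraph{The problem.}
Let $\psi_1$ and $\psi_2$ be smooth and compactly supported, with
$|\psi_1|\le2$, and with $\psi_1(\xi)=\xi$ and $\psi_2(\xi)=\xi^2$ on $[-1,1]$.
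For $x=(\xi_1,\xi_2,\xi_3)$ and a parameter $\mu\in(0,\frac1{10}]$, put
\[
 f(x)=\mu\psi_1(\xi_2),\qquad c(x)=\xi_1+\psi_2(\xi_2)-\psi_2(\xi_3),\qquad
 x_0=0 .
\]
Then $J$ is bounded and $\|J\|\ge1$ everywhere. On $U=\{\|x\|<\frac1{10}\}$ we
have $J=(1,2\xi_2,-2\xi_3)$, $|c|\le0.11$ and $\|P\nabla f\|^2\ge0.96\mu^2$. We
take $\eps=\mu/2$. It suffices to show that the iterates stay in $U$ with
probability at least $1-\beta$. Define
\[
 Z_k=\bar\tau_{k-1}\big(f(x_k)+2\mu\big)+|c(x_k)|,\qquad
 \text{so that}\quad Z_0=2\mu\bar\tau_{-1}.
\]
Since $0\le f+2\mu\le4\mu$, we have $|c(x_k)|\le Z_k$, and \eqref{eq:armijo}
shows that $Z_k$ is nonincreasing.

\paragraph{The oracle.}
If $x\notin U$ or $c(x)=0$, the oracle returns $\nabla f(x)$. Otherwise it
returns $\nabla f(x)$ with probability $1-\delta$, and the following
\emph{corrupted} answer with probability $\delta$. Choose $s\in\R^3$ with
\[
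 s_2s_3=0,\qquad s_2^2-s_3^2=-(1-\alpha)c,\qquad Js=-\alpha c .
\]
Then $|s_2|+|s_3|\le\sqrt{|c|}$ and $|s_1|\le|c|+\frac15\sqrt{|c|}$, so
$\|s\|\le2\sqrt{|c|}$. The point $x+s$ lies in the region where $c$ is quadratic,
and therefore $c(x+s)=c+Js+s_2^2-s_3^2=0$. The corrupted answer is
\[
 \bar g=-s/\alpha-M\operatorname{sign}(c)\,J^T,
\]
where $M=M(x,\alpha)$ is so large that
\[
 \frac{4\mu+\|s/\alpha\|^2}M\le(1-\theta)|c|\qquad\text{and}\qquad
 \frac{4\mu}M\le\frac{|c|}4 .
\]
For this answer $\bar d=s/\alpha$ and $\bar y=M\operatorname{sign}(c)$. Hence
$\bar\tau_k\le1/M$ and $\Delta l\le\|s/\alpha\|^2/M+|c|$. The first condition on
$M$ shows that \eqref{eq:armijo} holds, and the second gives $Z_{k+1}\le Z_k/4$.
The step has length at most $2\sqrt{Z_k}$. Statement (ii) holds by construction.

\paragraph{Exact steps.}
An exact answer gives $\bar d=d:=-P\nabla f-J^\dagger c$, so that
$\|d\|^2\le\|\nabla f\|^2+c^2$. Since $|c(x_k)|\le Z_0$, all iterates and trial
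points have bounded first coordinate. Thus (i) holds with $\X$ a slab.

Now let $x=x_k\in U$, and suppose that an exact step is accepted. If $|c|>\mu$,
then $\|\alpha d\|^2\le2c^2\le2Z_k$. If $|c|\le\mu$, write
$d=-\mu e_2+\lambda J^T$, where $e_2=(0,1,0)^T$ and
$\lambda=(2\mu\xi_2-c)/\|J\|^2$. Then $|\lambda|\le1.2\mu$, so $|d_2|\ge0.76\mu$
and $|d_3|\le0.24\mu$. It follows that
\[
 d_2^2-d_3^2\ge\mu^2/2\ge\|d\|^2/4 .
\]
Moreover,
\begin{equation}\label{eq:cplus}
 c(x^+)=(1-\alpha)c+\alpha^2(d_2^2-d_3^2).
\end{equation}
Both $|c|$ and $|c(x^+)|$ are at most $Z_k$, so $\|\alpha d\|^2\le8Z_k$.
Altogether, every accepted step from a point of $U$, exact or corrupted, has
length at most $3\sqrt{Z_k}$. By \eqref{eq:cplus}, an accepted step from a
feasible point of $U$ ends at an infeasible point.

\paragraph{Length of the path.}
Let $\nu\in\mathbb N\cup\{\infty\}$ be the first index with $x_\nu\notin U$.
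Stage $j$ consists of the iterations $k<\nu$ that are preceded by exactly $j$
corrupted answers. In this stage $Z_k\le4^{-j}Z_0$.

Let $G_j$ count the iterations of stage $j$ that start at infeasible points. Each
of them ends the stage with conditional probability at least $\delta$, so
$\E[G_j]\le1/\delta$. An accepted step from a feasible point either leaves $U$
or is followed immediately by an iteration counted in $G_j$. Stage $j$ therefore
contains at most $2G_j+1$ accepted steps. Hence
\[
 \E\Big[\sum_{k<\nu}\|x_{k+1}-x_k\|\Big]
 \le\sum_{j\ge0}3\cdot2^{-j}\sqrt{Z_0}\,\Big(\frac2\delta+1\Big)
 \le\frac{18\sqrt{Z_0}}\delta .
\]
Leaving $U$ requires a path of length at least $\frac1{10}$. By Markov's
inequality,
\[
 \Prob[\nu<\infty]\le\frac{180\sqrt{2\mu\bar\tau_{-1}}}\delta ,
\]
which is at most $\beta$ when $\mu$ is small enough. This proves (iii). \qed

\end{document}
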